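# On the Width of the Control Domain in Time-Delayed Feedback Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a quantitative limit of the Pyragas method that holds for every system and every coupling. Consider an orbit of period $\tau$ whose positive Lyapunov exponents sum to $h$. The control amplitudes below $K$ that stabilize it form a set whose size is exponentially small in $\tau$, with an explicit rate. For feedback on one of $n\ge3$ variables we find the optimal rate at large amplitude: the relative size of this set is $\exp[-h^2\tau/(2(n-2)K)]$, to leading order in the exponent. An exactly solvable example attains this rate.

## I. Introduction

The Pyragas method stabilizes a periodic orbit by feeding back the difference between the present state and the state one period earlier [1]. Just, Bernard, Ostheimer, Reibold and Benner [2] identified the torsion of the orbit as the main limiting factor. They also obtained critical and optimal amplitudes from an expansion to first order in the feedback. The topological part of their theory is now well understood. The odd number limitation holds for driven systems [3], fails for autonomous ones [4], and has a corrected form for the latter [5,6]. These results do not say how long or how unstable a controllable orbit may be.

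That question has only partial answers. The first-order theory predicts that a flip orbit with exponent $\lambda$ is accessible only if $\lambda\tau<2$ [7], and computations confirm that strongly unstable orbits are hard to reach [8]. Quantitative constraints are also known for commuting gain matrices [9], for the Hopf normal form [10], and for maps [11]. On the other side, extended feedback with impulsive gains generically stabilizes autonomous orbits [12], and a related scheme reaches arbitrarily long orbits near a resonant heteroclinic cycle [13]. We know of no quantitative limit proved for a general system with a general coupling.

We prove such a limit and show that it is sharp. The product $\lambda\tau$ turns out not to be bounded at all, even for a fixed constant gain acting on one variable. Instead the control domain becomes exponentially narrow, whatever the torsion. Keeping its relative width fixed requires an amplitude of order $h^2\tau$.

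Our starting point is the known characteristic determinant [3,8]. We use Jensen's formula in the spirit of Bode's sensitivity integral [14], and subharmonicity of growth rates as in Herman's method [15]. The comparison on slit domains is classical potential theory [16]. The example relies on a cancellation like that in finite spectrum assignment [17].

## II. Theoretical Approach

Let $\xi(t)=\xi(t+\tau)$ be a periodic orbit of the controlled system

$$\dot x=F\big(x(t),K[x(t)-x(t-\tau)],t\big),\qquad x\in\mathbb R^n,\quad K>0,$$

which may be autonomous or $\tau$-periodic in $t$. Small deviations obey

$$\delta\dot x=A(t)\,\delta x(t)-KB(t)\,[\delta x(t)-\delta x(t-\tau)],\tag{1}$$

where $A=D_1F$ and $B=-D_2F$ are evaluated on the orbit. Both are bounded and $\tau$-periodic. We absorb the size of the coupling into $K$, and so assume that the trace norm of $B$ has time average at most one. *Single-variable control* means $B=e_ne_n^T$.

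Let $U(\kappa)$ be the monodromy matrix of

$$\dot y=[A(t)-\kappa B(t)]\,y,\qquad\kappa\in\mathbb C.\tag{2}$$

It is entire in $\kappa$, and we call its eigenvalues $\mu_1,\dots,\mu_n$. A Floquet solution of (1) with $\delta x(t-\tau)=z\,\delta x(t)$ solves (2) with $\kappa=K(1-z)$. Hence the nonzero multipliers of (1) are the reciprocals of the zeros of

$$d_K(z)=\det\big[1-z\,U(K(1-z))\big],\qquad d_K(0)=1.$$

The *control domain* $\mathcal K$ is the set of $K>0$ for which $d_K$ has no zero in $|z|<1$. It contains every stabilizing amplitude, also in the autonomous case, where $d_K(1)=0$. By Hurwitz's theorem it is closed in $(0,\infty)$. We write $|\cdot|$ for Lebesgue measure.

The central quantity is the total expansion rate

$$L(\kappa)=\frac1\tau\sum_{i=1}^n\ln^+|\mu_i(\kappa)|,\qquad h=L(0).$$

Thus $h$ is the sum of the positive Lyapunov exponents of the uncontrolled orbit, and we assume $h>0$. The function $L$ is continuous. It is subharmonic, because $\tau L$ is the average over $\phi$ of $\ln|\det(1-e^{i\phi}U)|$.

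Let $a\le n\sup\|A\|$ be the time average of the sum of the positive eigenvalues of $(A+A^T)/2$. Volume in a subspace carried by (2) grows at the rate $\operatorname{Re}\operatorname{tr}[P(A-\kappa B)]$, where $P$ is the orthogonal projection onto it. Applied to the unstable subspace of $U(\kappa)$, this gives $L\le a+|\kappa|$. If $B(t)$ is symmetric and positive semidefinite, it gives $L\le a+\max(0,-\operatorname{Re}\kappa)$. We define

$$\sigma(K)=\begin{cases}\big(\sqrt K+\sqrt{a/2}\big)^2&\text{if }B(t)\text{ is symmetric positive semidefinite},\\ a+4K&\text{otherwise.}\end{cases}\tag{3}$$

In both cases there is an $R>1$ such that

$$L(K(1-z))\le\sigma\ln R\qquad\text{for }|z|=R.\tag{4}$$

In the first case take $R=1+\sqrt{2a/K}$ and use $\ln(1+x)\ge2x/(2+x)$. In the second take $R=e$.

**The expansion rate on a circle.** We first show that feedback cannot remove the expansion abruptly. Let $\langle\cdot\rangle$ denote the average over $\theta\in[-\pi,\pi]$, and put $\bar L(K)=\langle L(K(1-e^{i\theta}))\rangle$. The function $v(\zeta)=L(K(1-e^\zeta))$ is nonnegative, subharmonic, and bounded on $\operatorname{Re}\zeta\le\ln R$.

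For $\ell>0$, slit the plane along $\{iy:|y|\ge\ell\}$. On the slit plane the function

$$H(\zeta)=\frac\sigma2\operatorname{Re}\Big(\zeta+\sqrt{\zeta^2+\ell^2}\Big)$$

is harmonic, and $H\ge\sigma\max(0,\operatorname{Re}\zeta)$. Let $V\ge0$ be the bounded harmonic function on the slit plane that equals $v$ on the slits. By (4), $v-V-H\le0$ on the slits and on $\operatorname{Re}\zeta=\ln R$. This difference is bounded above to the left of that line, so it is nonpositive there by the Phragmén–Lindelöf principle.

The map $\zeta\mapsto i\ell/\zeta$ turns harmonic measure at the origin into the arcsine law on $[-1,1]$. Evaluating at $\zeta=0$ therefore gives

$$h\le\frac{\sigma\ell}2+\int_{|y|>\ell}\frac{\ell\,v(iy)\,dy}{\pi|y|\sqrt{y^2-\ell^2}}.$$

Averaging over $0<\ell<\ell_0$ yields

$$h\le\frac{\sigma\ell_0}4+\int_{\mathbb R}\psi(y)\,v(iy)\,dy,\qquad\psi(y)=\frac{1-\sqrt{\max(0,1-\ell_0^2/y^2)}}{\pi\ell_0}.$$

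The probability density $\psi$ is even and nonincreasing in $|y|$, so $\sum_k\psi(y+2\pi k)\le\psi(0)+1/(2\pi)$. Since $v(iy)$ has period $2\pi$,

$$h\le\frac{\sigma\ell_0}4+\Big(\frac2{\ell_0}+1\Big)\bar L.$$

Optimizing $\ell_0$ gives $h\le\bar L+\sqrt{2\sigma\bar L}$, and hence

$$\bar L(K)\ge\frac{h^2}{2(\sigma(K)+h)}.\tag{5}$$

**What stabilization requires.** Fix $K_0>0$ and $0<\eta\le1/4$. We compare all amplitudes $K'\in\mathcal K\cap[K_0,(1+\eta)K_0]$ on one circle. Put $\beta=K_0/K'$, and let $E\subset[4/5,1]$ be the set of these $\beta$. For $|s|\le1$ set

$$\kappa=K_0(1-s),\qquad z=1-\beta(1-s),$$

so that $\kappa=K'(1-z)$.

If $|s|<1$ then $|z|<1$. Thus the entire function $s\mapsto d_{K'}(z)$ has no zero in the open unit disc. It equals one at $s=1-1/\beta\in[-\eta,0]$. By the Poisson–Jensen formula, $\ln|d_{K'}|$ has zero average over $s=e^{i\theta}$ against the Poisson kernel of that point. This kernel lies between $(1-\eta)/(1+\eta)$ and its reciprocal.

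Now write

$$\ln|d_{K'}|=\tau L+n\ln2-\sum_iD_i,\qquad D_i=\ln\frac{2\max(1,|\mu_i|)}{|1-z\mu_i|}\ge0.$$

Since $[(1-\eta)/(1+\eta)]^2\ge1-4\eta$, every $\beta\in E$ satisfies

$$(1-4\eta)\,\tau\bar L(K_0)\le\Big\langle\sum_iD_i\Big\rangle.\tag{6}$$

On the circle we have $1/2\le|z|\le1$. Treating $|\mu_i|\ge4$ and $|\mu_i|<4$ separately gives

$$D_i\le\ln8+\ln^+\frac1{|1-z\mu_i|}.\tag{7}$$

By (5)–(7), stabilizing a long orbit forces an eigenvalue of $U(\kappa)$ to be exponentially close to $1/z$. We show that few amplitudes can achieve this.

Let $D=\max_iD_i$, and fix $s\ne1$ on the circle. The $\mu_i$ then do not depend on $\beta$. If $|\mu_i|<1/2$, then $D_i\le\ln4$. Otherwise

$$|1-z\mu_i|=|\mu_i|\,|1-s|\,|\beta-\beta_i|,\qquad\beta_i=\frac{1-1/\mu_i}{1-s}.$$

Consequently

$$D\le\ln\frac8{|1-s|}+\max_i\ln^+\frac1{|\beta-\beta_i|},$$

where the maximum is over the eigenvalues of the second kind. The last term exceeds $y$ on a set of $\beta$ of measure at most $2ne^{-y}$. If $|E|>0$, integrating over $y$ gives

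$$\frac1{|E|}\int_ED\,d\beta\le\ln\frac{16en}{|1-s|\,|E|}.\tag{8}$$

We average (6) over $E$ and use $\langle\ln|1-s|\rangle=0$. The result is

$$(1-4\eta)\,\tau\bar L(K_0)\le n\ln\frac{16en}{|E|}.$$

Fix $K$, and define

$$X=\frac{h^2\tau}{2n\,(\sigma(K)+h)},\qquad\eta=\frac1{4(1+X)}.\tag{9}$$

Since $\sigma$ is increasing, (5) gives $|E|\le16e^2n\,e^{-X}$ for every $K_0\le K$. The corresponding amplitudes have measure at most $(1+\eta)^2K_0|E|$. Finally we sum over $K_0=K(1+\eta)^{-j}$, $j\ge1$. These values add up to $K/\eta$, and $100e^2<740$. We have proved the following.

**Theorem 1.** *For every orbit with $h>0$, every coupling and every $K>0$,*

$$\big|\mathcal K\cap(0,K]\big|\le740\,n\,K\,(1+X)\,e^{-X},\tag{10}$$

*with $X$ given by (3) and (9).*

The bound covers all control windows together, and it involves no assumption on torsion. On a compact hyperbolic set of a fixed system, $a$ is bounded and $h$ is bounded away from zero on the unstable orbits. If the amplitude is bounded and can be set only with finite precision, then only finitely many of these orbits have a control window wide enough to be resolved.

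Exact tuning does not avoid the difficulty. Suppose that all multipliers at the amplitude $K$ lie inside the unit circle. Apply independent kicks of zero mean and unit covariance once per period. The response to one kick, sampled at the kick times, has the generating function $G(z)=[1-zU(K(1-z))]^{-1}$. By Parseval's identity the stationary mean square deviation is at least $\langle\|G\|^2\rangle$. Equations (5)–(7) with $\beta=1$ and $\eta\to0$ give $\langle\ln^+\|G\|\rangle\ge X-\ln8$. By Jensen's inequality, *the mean square deviation is at least $e^{2X}/64-1$.*

**Single-variable control.** To find the exact exponent we now take $B=e_ne_n^T$, $n\ge3$, $\|A(t)\|\le M$ and $h\ge h_0>0$. We show that at large amplitude the factor $n$ in (9) can be replaced by $n-2$, because two of the eigenvalues cannot stay close to $1/z$. Fix $K\ge16nM$ and let $\tau\to\infty$. The constants $c,C$ depend only on $n$, $M$ and $K$.

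The first of the two eigenvalues belongs to the controlled variable. For $\operatorname{Re}\kappa>4M$ we seek a solution of (2) proportional to $(p(t),1)$, with $p\in\mathbb C^{n-1}$. Write $A(t)(p,1)^T=(b',b_n)^T$. Then

$$\dot p=\kappa p+N(t,p),\qquad N=b'-b_np.$$

On $|p|\le1$ we have $|N|\le2M$, and $N$ has Lipschitz constant at most $3M$. Therefore

$$p\mapsto-\int_0^\infty e^{-\kappa t'}N\big(t+t',p(t+t')\big)\,dt'$$

is a contraction on the continuous $\tau$-periodic functions with $|p|\le1$. Its fixed point is holomorphic in $\kappa$. It yields an eigenvalue $\mu_n=e^{\tau\Gamma(\kappa)}$, where $\Gamma$ is holomorphic and $|\Gamma+\kappa|\le2M$. For large $\tau$ we get $|\mu_n|<1/2$, so $D_n\le\ln4$. By Liouville's formula,

$$\mu_1\cdots\mu_{n-1}=e^{\tau g(\kappa)},\qquad g\text{ holomorphic},\quad|g|\le(n+2)M.\tag{11}$$

The second eigenvalue is excluded because (11) cannot imitate $z^{-(n-1)}$. Consider only amplitudes $K_0\le K'$ in $[K/n,K]$, and take $\eta=1/\tau$. Let $J$ be the arc of $\theta$ on which $\operatorname{Re}\kappa\ge8nM$. Since $1-\cos\theta\ge2\theta^2/\pi^2$, its complement is a fraction at most $\delta=2n\sqrt{M/K}$ of the circle. Put $z=e^\zeta$ and

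$$\varphi(\zeta)=(n-1)\zeta+\tau g\big(K'(1-e^\zeta)\big).$$

This function is holomorphic on the connected open set $\Omega=\{\operatorname{Re}e^\zeta<1-4nM/K\}$, and $e^\varphi=\prod_{i<n}z\mu_i$. Some $i<n$ must therefore satisfy $|1-z\mu_i|\ge2^{-n}\min(1,|e^\varphi-1|)$. With (7) this gives, on $J$,

$$\sum_iD_i\le(n-2)D+\ln^+\frac1{|e^\varphi-1|}+C.\tag{12}$$

To bound the middle term we use Cartan's estimate in the following standard form, which follows from [18, Ch. I, Theorem 11] along a finite chain of discs. Let $Q$ be a compact subset of a domain $\Omega'$. Let $f$ be holomorphic on $\Omega'$, with $|f|\le S$, $S\ge e$, and $\max_Q|f|\ge1$. Then $\{\zeta\in Q:|f|<e^{-y}\}$ is covered by discs whose radii sum to at most $C'e^{-c'y/\ln S}$, where $c',C'$ depend only on $Q$ and $\Omega'$.

For $\theta\in J$ and $0\le\operatorname{Im}\zeta\le2\pi$, the point $\zeta$ lies in a compact set $Q\subset\Omega$ that is independent of $K_0$, $K'$ and $\tau$. We add the points $-1$ and $-1+2\pi i$ to $Q$, and choose a bounded domain $\Omega'$ with $Q\subset\Omega'\subset\Omega$. On $\Omega'$ we have $|\varphi|\le C\tau$.

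If $|e^\varphi-1|<e^{-y}$ with $y\ge1$, then $|\varphi-2\pi ik|<2e^{-y}$ for some integer $|k|\le C\tau$. The values of $\varphi$ at the two added points differ by $2\pi i(n-1)$. Each function $\varphi-2\pi ik$ thus has modulus at least $\pi$ somewhere on $Q$, and Cartan's estimate applies to it. So the middle term of (12) exceeds $y$ on a set of $\theta\in J$ of measure at most $C\tau e^{-cy/\ln\tau}$. Its integral over $J$ is at most $C\ln^2\tau$.

We insert (12) into (6) on $J$, use $\sum_iD_i\le nD$ off $J$, and average over $E$ with (8). This gives

$$(1-4/\tau)\,\tau\bar L(K_0)\le(n-2+2\delta)\ln\frac1{|E|}+C\ln^2\tau.$$

The range $[K/n,K]$ is covered by $O(\tau)$ intervals of this kind, and Theorem 1 handles $(0,K/n]$.

Let $W$ be the supremum of $|\mathcal K\cap(0,K]|/K$ over all $\tau$-periodic $A$ with $\|A\|\le M$ and $h\ge h_0$. Using (5), and evaluating $\sigma$ with $a=nM$, we conclude that

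$$\liminf_{\tau\to\infty}\frac{\ln(1/W)}\tau\ge\min\left\{\frac{h_0^2}{2(n-2+2\delta)(\sigma(K)+h_0)},\ \frac{h_0^2}{2n(\sigma(K/n)+h_0)}\right\}.\tag{13}$$

As $K\to\infty$, the right side is asymptotic to $h_0^2/(2(n-2)K)$.

## III. An Exactly Solvable Example

We now construct a driven system that attains this exponent. Let $n\ge3$, $q=n-2$, $\lambda>0$, $0<\varepsilon<1/2$ and $T=(1-\varepsilon)\tau/q$. For $4\lambda\le K\le\lambda^2T$ put

$$m=\frac{\lambda^2}{K-2\lambda},\qquad\gamma=\lambda+m,\qquad Y=\frac{mT}2.$$

Then $\gamma^2=m(m+K)$, $m\le\lambda/2$ and $mT\ge1$.

The coordinates are $(r_1,\dots,r_q,x,y)$, and the feedback acts only on $y$. One period consists of $q$ rounds. Round $j$ has three phases, in which all unlisted entries of $A$ vanish.

1. During a time $\varepsilon\tau/(2q)$, a uniform rotation maps $(x,r_j)$ to $(r_j,-x)$.
2. During a time $T$, we set $\dot x=-mx+\gamma y$, $\dot y=\gamma x-my$ and $\dot r_j=-(mK/\gamma)y$.
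3. During a time $\varepsilon\tau/(2q)$, we set $\dot x=-M_0x$ and $\dot y=-M_0y$, with $M_0=10n^2\lambda/\varepsilon$.

For large $\lambda\tau$ we have $\|A\|\le4\lambda$ in the first two phases, and $\|A\|\le M_0$ throughout. In (2), the term $-\kappa y$ is added to $\dot y$ at all times. From now on $\kappa=K(1-s)$ with $|s|\le1$.

Start phase 2 from $x=1$, $y=r_j=0$, and let $\Phi(\kappa)$ be the final value of $r_j$. This is an entire function. Because $\gamma^2=m(m+K)$, the quantity $x+(m/\gamma)y+s\,r_j$ is conserved in phase 2. Hence

$$s\,\Phi=1-\Delta,\qquad\Delta=x(T)+(m/\gamma)\,y(T).\tag{14}$$

Let $\nu$ be the root of $\nu(\nu+\kappa)=\gamma^2$ with $|\nu|\le\gamma$, taking $\nu=\gamma$ at $\kappa=0$. The exponents of the $(x,y)$ system are $\Gamma_+=\nu-m$ and $\Gamma_-=-\gamma^2/\nu-m$.

From $\operatorname{Re}\kappa=(\gamma^2/|\nu|^2-1)\operatorname{Re}\nu$ we get $\operatorname{Re}\nu>0$. The condition $|s|\le1$ reads $|\kappa|^2\le2K\operatorname{Re}\kappa$. Multiplied by $|\nu|^2$, it becomes

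$$(\gamma^2+|\nu|^2)^2-4\gamma^2(\operatorname{Re}\nu)^2\le2K(\gamma^2-|\nu|^2)\operatorname{Re}\nu.$$

This implies $\gamma^2\le2\operatorname{Re}\nu\,(2\operatorname{Re}\nu+K)$, that is, $\operatorname{Re}\nu\ge m/2$. Therefore

$$\operatorname{Re}\Gamma_+\ge-\frac m2,\qquad\operatorname{Re}(\Gamma_+-\Gamma_-)\ge m,\qquad|\Gamma_+|\le\gamma\le|\Gamma_-|.$$

The function $x+(m/\gamma)y$ starts at one with zero derivative, so

$$\Delta=c_+e^{T\Gamma_+}+c_-e^{T\Gamma_-},\qquad c_\pm=\frac{\mp\Gamma_\mp}{\Gamma_+-\Gamma_-}.$$

Here $|c_-|\le|c_+|$ and $c_++c_-=1$, so $|c_+|\ge1/2$. It follows that

$$|\Delta|\ge\tfrac12(1-e^{-1})\,e^{-Y}\ge0.3\,e^{-Y}.\tag{15}$$

We also need a bound on $\Phi$. For $|s|\ge1/(4Y)$, equation (14) gives $|\Phi|\le4Y(1+|\Delta|)$. For $|s|\le1/(4Y)$ we have $\operatorname{Re}\kappa\ge K/2$, and the identity $\Gamma_+=mKs/(\kappa+\nu+m)$ gives $|\Gamma_+|\le1/T\le m$. Then $|c_-|\le1$, $|c_+|\le2$ and $|\Delta|\le9$. The maximum principle yields $|\Phi|\le40Y$ on this small disc. Together with (15),

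$$|\Phi|\le175\,Ye^Y|\Delta|\qquad\text{for }|s|\le1.$$

Now take $K'\in[(1-w)K,K]$ with $w=e^{-Y}/(700Y)$, and let $|z|\le1$. The value $\kappa=K'(1-z)$ corresponds to $|s|\le1$ and $|s-z|\le2w$. By (14),

$$|1-z\Phi|=|\Delta+(s-z)\Phi|\ge\tfrac12|\Delta|\ge0.15\,e^{-Y}.\tag{16}$$

It remains to relate $\Phi$ to the monodromy matrix. Let $U_0$ be obtained from $U$ by replacing each phase 3 with the projection that sets $x=y=0$. The range of $U_0$ lies in the space of the $r_j$. On that space, round $j$ multiplies $r_j$ by $\Phi$ and leaves the other coordinates unchanged. Thus $\det(1-zU_0)=(1-z\Phi)^q$.

Since $\operatorname{Re}\kappa\ge0$, both $U$ and $U_0$ have norm at most $e^{4\lambda\tau}$, and $\|U-U_0\|\le n\,e^{(4-5n)\lambda\tau}$. For $|z|\le1$ this gives

$$\big|\det(1-zU)-(1-z\Phi)^q\big|\le n^22^ne^{-n\lambda\tau}.\tag{17}$$

As $qY\le\lambda\tau/4$, equations (16) and (17) show that $d_{K'}$ has no zero in $|z|\le1$ once $\lambda\tau$ is large.

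Without control we have $\Gamma_+=\lambda$ and $c_\pm>0$, so $1-\Phi=\Delta\ge e^{\lambda T}/2$. By (17),

$$2^{-n}e^{q\lambda T}\le\det[1-U(0)]\le2^ne^{h\tau}.$$

Hence $h>(1-2\varepsilon)\lambda$ for large $\lambda\tau$. The strict inequality and the absence of zeros both survive small $L^1$ changes of $A$, so $A$ may be smoothed without increasing its norm. This proves the following.

**Theorem 2.** *Let $n\ge3$ and $0<\varepsilon<1/2$, and let $\lambda\tau$ exceed a constant depending only on $n$ and $\varepsilon$. Put $T=(1-\varepsilon)\tau/(n-2)$. For every $K\in[4\lambda,\lambda^2T]$ there is a smooth $\tau$-periodic $A(t)$, with $\|A\|\le10n^2\lambda/\varepsilon$ and $h>(1-2\varepsilon)\lambda$, for which single-variable control is exponentially stable at every amplitude in*

$$\Big[\Big(1-\frac{e^{-Y}}{700\,Y}\Big)K,\ K\Big],\qquad Y=\frac{\lambda^2T}{2(K-2\lambda)}.$$

For $n=3$, equation (17) and Rouché's theorem show that the uncontrolled orbit has exactly one unstable multiplier. It is negative, because $\det[1-U(0)]>0$. The example is therefore a flip orbit of the kind treated in [2,7]. The fixed amplitude $K=4\lambda$ stabilizes such orbits with arbitrarily large $\lambda\tau$, so the first-order limit $\lambda\tau<2$ does not hold in general.

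At the other end, $K=\lambda^2T$ gives a window of relative width above $1/2000$. By Theorem 1, any window of fixed relative width requires $\sigma(K)+h$ to be at least a constant times $h^2\tau$. So the growth $K\propto h^2\tau$ is necessary, and it cannot be improved.

Finally, we apply Theorem 2 with $\lambda=h_0/(1-2\varepsilon)$ and small $\varepsilon$, and combine it with (13).

**Theorem 3.** *Let $n\ge3$, $h_0>0$ and $\epsilon>0$. Let $W$ be the supremum of $|\mathcal K\cap(0,K]|/K$ under single-variable control, over all orbits of period $\tau$ with $\|A\|\le M$ and $h\ge h_0$. If first $M$, then $K$, and then $\tau$ are taken sufficiently large, then*

$$(1-\epsilon)\,\frac{h_0^2\,\tau}{2(n-2)K}\ \le\ \ln\frac1W\ \le\ (1+\epsilon)\,\frac{h_0^2\,\tau}{2(n-2)K}.$$

## IV. Conclusion

Besides torsion, Pyragas control has a second universal limiting factor, the ratio $h^2\tau/K$. For a bounded Jacobian and a bounded amplitude, the control domain of a long unstable orbit is exponentially small, and any stable state found inside it amplifies noise exponentially. This holds in every dimension, for constant and periodic couplings, and for driven and autonomous systems. It requires no expansion in the amplitude. For single-variable control the exponent is exact, including its dependence on the dimension.

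The constants in (10) make the bound informative only for large $X$, so the formulas of [2] remain the practical guide for short orbits. Theorem 3 describes the most favourable system, and a given system may have a smaller control domain or none. We have not treated feedback with several delays.

## References

[1] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[2] W. Just, T. Bernard, M. Ostheimer, E. Reibold, and H. Benner, Phys. Rev. Lett. **78**, 203 (1997).

[3] H. Nakajima, Phys. Lett. A **232**, 207 (1997).

[4] B. Fiedler, V. Flunkert, M. Georgi, P. Hövel, and E. Schöll, Phys. Rev. Lett. **98**, 114101 (2007).

[5] E. W. Hooton and A. Amann, Phys. Rev. Lett. **109**, 154101 (2012).

[6] B. de Wolff and I. Schneider, arXiv:2103.09168 (2021).

[7] W. Just, E. Reibold, H. Benner, K. Kacperski, P. Fronczak, and J. Hołyst, Phys. Lett. A **254**, 158 (1999).

[8] M. E. Bleich and J. E. S. Socolar, Phys. Lett. A **210**, 87 (1996).

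[9] R. Miyazaki, T. Naito, and J. S. Shin, SIAM J. Math. Anal. **43**, 1122 (2011).

[10] B. Fiedler, *Time-delayed feedback control: qualitative promise and quantitative constraints*, Proc. ENOC (2008).

[11] T. Ushio, IEEE Trans. Circuits Syst. I **43**, 815 (1996).

[12] J. Sieber, Proc. R. Soc. A **472**, 20150593 (2016); arXiv:1508.05671.

[13] C. M. Postlethwaite, SIAM J. Appl. Dyn. Syst. **8**, 21 (2009); arXiv:0804.2903.

[14] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).

[15] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[16] P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988).

[17] A. Z. Manitius and A. W. Olbrot, IEEE Trans. Autom. Control **24**, 541 (1979).

[18] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, 1980).
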